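\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Om}{\Omega}
\newcommand{\n}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\ddj}{\dot\Delta_j}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\title{Global strong solutions and asymptotics for three-dimensional fast rotating fluids with large density variations}
\author{Claude}
\date{Autonomous unpublished manuscript}

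\begin{document}
\maketitle

\begin{abstract}
We prove that the density-dependent incompressible Navier-Stokes-Coriolis system in $\R^3$ has a global strong solution for arbitrarily large smooth data, provided the rotation is fast enough. The initial density is any smooth positive function which tends sufficiently fast to a positive constant at infinity. Its variations need not be small, and the initial velocity may grow like a power of the rotation speed. We also identify the limit and give convergence rates. The proof combines Strichartz estimates for the oscillating part with a weighted helicity identity, which shows that such a density cannot trap inertial waves.
\end{abstract}

\section{Introduction}

\subsection{Rotating fluids with variable density}

A viscous incompressible fluid of variable density, seen in a frame which rotates about the vertical axis, is modelled in $\R^3$ by
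\begin{equation}
\begin{cases}
\pa_t\rho+u\cdot\n\rho=0,\\
\rho\,(\pa_tu+u\cdot\n u+\Om\, e_3\times u)-\nu\D u+\n P=0,\\
\dv u=0,\qquad (\rho,u)_{|t=0}=(\rho_0,u_0).
\end{cases}
\tag{$NSC_\Om$}\label{NSC}
\end{equation}
Here $\rho>0$ is the density, $u$ the velocity and $P$ the pressure. The large parameter $\Om$ is the inverse of the Rossby number. This is the model of \cite{FG,BF}, in which gravity and the centrifugal force are left out. After rescaling time and velocity we may take $\nu=1$. We always assume $\Om\geq2$, and we write
$$
Ju=e_3\times u,\qquad L=\pa_t+\Om J.
$$

\subsection{Weak and strong solutions}

The Coriolis force does no work, so that
\begin{equation}
\|\sqrt\rho\,u(t)\|_{L^2}^2+2\int_0^t\|\n u\|_{L^2}^2\,dt'=\|\sqrt{\rho_0}\,u_0\|_{L^2}^2 .
\label{energy}
\end{equation}
This balance underlies the theory of global weak solutions \cite{Lions}. When $\Om=0$, strong solutions exist for a short time, and for all time if the velocity is small \cite{LS,Da,PZZ,Zh}. For fixed $\Om$ the local theory is the same (see Section \ref{local}). Set
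$$
E_T=C([0,T];H^4)\cap L^2(0,T;H^5)\cap H^1(0,T;H^3).
$$

\begin{prop}\label{Ploc}
Let $\rho_0-1\in H^4$ with $\inf\rho_0>0$, and let $u_0\in H^4$ be divergence-free. System \eqref{NSC} has a unique maximal solution, of lifespan $T^*$, such that $\rho-1\in C([0,T];H^4)$ and $u\in E_T$ for all $T<T^*$. If $T^*<\infty$, then $\|(\rho-1,u)(t)\|_{H^4}$ is unbounded on $[0,T^*)$.
\end{prop}

When the density is constant, the Coriolis term drops out of all Sobolev estimates. Here one derivative of the equation already produces the large term $\Om\,\pa_l\rho\,Ju$. The lifespan and the smallness condition given by the usual energy method therefore \emph{deteriorate} as $\Om$ grows.

\subsection{The fast rotation limit and the oscillating part}

At constant density, fast rotation is known to give global regularity for large data. This was proved by Babin, Mahalov and Nicolaenko \cite{BMN} in the periodic case, and by Chemin, Desjardins, Gallagher and Grenier \cite{CDGG} in $\R^3$, where inertial waves disperse. Quantitative versions can be found in \cite{IT,KLT,Ch2}.

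Much less is known for variable density. Fanelli and Gallagher \cite{FG} studied the limit $\Om\to\infty$ for weak solutions in dimension two. Planar MHD and Euler flows were treated by Cobb and Fanelli \cite{CF} and by Sbaiz \cite{Sb}, and thin domains by Bravin and Fanelli \cite{BF}. The lack of three-dimensional results, and the difficulty caused by a non-constant reference density, are discussed in the introductions of \cite{CF,BF}. For compressible fluids in $\R^3$, Fujii and Watanabe \cite{FW} obtained global large solutions. Their density differs from a constant by a term of the order of the Mach number, which is at most $c/\Om$, so their wave operator has constant coefficients. To our knowledge, it has remained open whether fast rotation gives global regularity for \eqref{NSC} when the density varies at order one. We show that it does.

Our starting point is the method used by Charve \cite{Ch} for the rotating Boussinesq system. The large initial data, and the forcing terms which do not tend to zero, are handed to a linear dispersive system. Its solution is then measured only through Strichartz norms, never through its energy. This requires estimates in $L^r$ for all $r\geq2$, which are deduced in \cite{Ch} from the theorems of Littman and Riesz-Thorin, following \cite{Du,KLT}. It is also remarked there that, for rotating fluids, the benefit of Littman's theorem should show when the whole solution is viewed as a forced linear wave.

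We adopt this point of view. The force is now $(1-\rho)Lu$, which is a priori of size $\Om$, as large as the term that creates the dispersion. Most of our work consists in proving that its size in $L^2_t$ is essentially $\Om^{1/2}$. The dispersive estimates can then absorb it.

\subsection{Statement of the results}

With $\jx=(1+|x|^2)^{1/2}$, we use the weighted norms
$$
\|g\|_{H^k_m}=\|\jx^mg\|_{H^k},\qquad \|g\|_{L^p_\sigma E}=\|(1+t)^\sigma g\|_{L^p(\R_+;E)},
$$
and we omit $\sigma$ when it is zero. Throughout the article $\gamma=\frac35$. Given $C_0\geq1$, which may be arbitrarily large, our assumption on the density is
\begin{equation}
\rho_0\geq C_0^{-1},\qquad |\pa^\alpha(\rho_0-1)|\leq C_0\jx^{-6}\quad\text{for }|\alpha|\leq6 .
\tag{H}\label{H}
\end{equation}
Three linear systems are involved, all for divergence-free fields. The free oscillations $W$, and the oscillations $U$ in the medium of density $\rho_0$, solve
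\begin{align}
LW-\D W+\n P_W&=0, & W_{|t=0}&=u_0,\label{W}\\
\rho_0LU-\D U+\n P_U&=0, & U_{|t=0}&=u_0.\label{U}
\end{align}
The remainder $v=u-W$ will solve a system of the form
\begin{equation}
\rho_0Lv-\D v+\n P=\dv G+f_1+f_2,\qquad v_{|t=0}=0.
\label{LS}
\end{equation}
Our main result is the following.

\begin{thm}\label{Th1}
Let $C_0\geq1$, $\kappa\in[0,\frac1{240})$ and $\varepsilon>0$. There exist $\Om_0,B_0$, depending only on these parameters, with the following property. Let $\Om\geq\Om_0$, let $\rho_0$ satisfy \eqref{H}, and let $u_0$ be divergence-free with
$$
A:=\|u_0\|_{H^8}\leq C_0\Om^\kappa .
$$
\begin{enumerate}
\item The strong solution of \eqref{NSC} is global, and $\|\n u\|_{L^2H^{7/2}}\leq B_0\Om^\varepsilon A$.
\item The velocity disperses and the density stays close to $\rho_0$ for all time:
$$
\|u\|_{L^2L^\infty}+\|\rho-\rho_0\|_{L^\infty H^3_4}\leq B_0\,\Om^{-\frac12+\varepsilon}A .
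$$
\item In the energy space, the velocity is described by \eqref{U}:
$$
\|u-U\|_{L^\infty L^2}+\|\n(u-U)\|_{L^2L^2}\leq B_0\,\Om^{-\frac14}A^2 .
$$
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}
\item In particular, take any fixed divergence-free $u_0\in H^8$ and any $\rho_0>0$ with $\rho_0-1$ in the Schwartz class. The solution is then global for all large $\Om$.
\item The exponent $\frac12$ in the estimate of $u$ cannot be increased. For fixed data with $u_0\neq0$, the equation and \eqref{energy} give $\frac d{dt}\int\rho u\cdot u_0\,dx=O(\Om)$. Since $u$ is bounded in $L^2$, it follows that $\|u(t)\|_{L^\infty}\geq c$ for $t\leq c/\Om$.
\item We do not claim that $H^8$ or $\frac1{240}$ is optimal. Vacuum and discontinuous densities are not covered. Neither is the limit in a slab of fixed height, where part of the velocity does not disperse.
\end{enumerate}
\end{rem}

Theorem \ref{Th1} rests on our second result, which provides Strichartz and local decay estimates for an arbitrary density satisfying \eqref{H}. Set
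\begin{multline*}
\|v\|_{\X}=\|v\|_{L^\infty_\gamma L^2}+\|v\|_{L^2L^2}+\|\n v\|_{L^2_\gamma H^{7/2}}
+\Om^{-\frac12}\|Lv\|_{L^2_\gamma H^3_{-2}}\\
+\Om^{\frac12}\|v_3\|_{L^2_\gamma H^3_{-2}}+\Om^{\frac12}\|v\|_{L^2L^\infty}+\Om^{\frac1{18}}\|v\|_{L^{18}L^\infty}.
\end{multline*}

\begin{thm}\label{Th2}
Assume \eqref{H} and let $0<\eta<\frac1{20}$. Suppose that
$$
a_0=\|G\|_{L^2_\gamma H^4}+\|G\|_{L^1L^{12/7}},\qquad a_1=\|f_1\|_{L^2_\gamma H^3_2},\qquad a_2=\|f_2\|_{L^2_\gamma H^6_2}
$$
are finite. Then for all $\Om\geq2$ the solution of \eqref{LS} satisfies
$$
\|v\|_{\X}\leq C(C_0,\eta)\,\Om^{2\eta}\big(a_0+\Om^{-\frac1{240}}a_1+\Om^{-\frac12}a_2\big).
$$
\end{thm}

The main new ingredient is Lemma \ref{Lhel}. At each time frequency inside the inertial band, the vertical flux of helicity is a positive quadratic form, and it dominates every term created by $\n\rho_0$. This form degenerates at the edge of the band, where we add a second multiplier which separates rising from descending waves.

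Several classical ideas are used along the way. The multipliers are of Morawetz type \cite{Mo}, with exponential weights as in Doi \cite{Doi}. Passing from local decay to Strichartz estimates, with the perturbation treated as a force, is standard for the Schr\"odinger equation \cite{ST,RS}. Local decay in a transported medium also appears in the low Mach number limit of M\'etivier and Schochet \cite{MS}. Time decay comes from Schonbek's Fourier splitting \cite{Sc}. Our corrector for the density is the guiding-centre correction of plasma physics.

Section 2 collects the estimates at constant density. Theorem \ref{Th2} is proved in Section 3 and Theorem \ref{Th1} in Section 4. The appendix contains a commutator lemma and the local theory. From now on $\eta\in(0,\frac1{20})$ is fixed, constants in $\ls$ may depend on $C_0$ and $\eta$ but not on $\Om$, and
$$
\delta=\Om^{-\frac12+\eta}.
$$

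\section{Dispersion and Strichartz estimates}

\subsection{Eigenvalues, projectors}

Let $\bP$ be the Leray projector and $\ddj$ the homogeneous dyadic blocks (see \cite{BCD}). On divergence-free fields, the symbol of $\bP J$ has the eigenvalues $\pm i\xi_3/|\xi|$. Hence $W=S(t)u_0$, where
$$
S(t)=\sum_\pm e^{t\D}e^{\pm i\Om tD_3/|D|}\,\bP_\pm(D),\qquad D=-i\n .
$$
The orthogonal projectors $\bP_\pm(\xi)$ are smooth and homogeneous of degree zero, and their sum is $\bP$.

Littman's theorem \cite{Li} states that if $\psi\in C_c^\infty$, and if the smooth real phase $\varphi$ has a Hessian of rank at least $k$ on the support of $\psi$, then
$$
\sup_x\Big|\int e^{ix\cdot\xi+it\varphi(\xi)}\psi(\xi)\,d\xi\Big|\leq C(1+|t|)^{-k/2}.
$$
The Hessian of $\xi_3/|\xi|$ has the eigenvalues $-\xi_3|\xi|^{-3}$ and $\frac12|\xi|^{-3}\big(-\xi_3\pm\sqrt{\xi_3^2+4|\xi_h|^2}\big)$, where $\xi_h=(\xi_1,\xi_2)$. At least two of them are nonzero. By scaling we recover the estimate of \cite{KLT}:
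\begin{equation}
\|\ddj e^{\pm i\Om tD_3/|D|}g\|_{L^\infty}\ls2^{3j}(1+\Om|t|)^{-1}\|\ddj g\|_{L^1}.
\label{disp}
\end{equation}
On the $j$-th block, $e^{t\D}\bP_\pm$ has norm at most $Ce^{-c4^jt}$ in every $L^r$.

\subsection{Strichartz estimates for constant density}

Point 1 below is a time-weighted version, for rotating fluids, of the Strichartz estimates of \cite{Ch}.

\begin{prop}\label{PStri}
\begin{enumerate}
\item Let $p\in[1,\infty]$, $r\in[2,\infty]$, $\sigma\geq0$ and $0\leq\theta\leq\min(\frac1p,\frac12-\frac1r)$ with $\theta<\frac12$. Put $s=\frac32-\frac3r-\frac2p+2\theta$. Then
\begin{equation}
\|\ddj S(t)g\|_{L^p_\sigma L^r}\ls\Om^{-\theta}2^{js}(1+2^{-2j\sigma})\|\ddj g\|_{L^2}.
\label{stri}
\end{equation}
In particular $\|\n^dS(t)g\|_{L^p_\sigma W^{k,r}}\ls\Om^{-\theta}\|g\|_{H^m}$ if $2\sigma<s+d<m-k$.
\item Let $z(t)=\int_0^tS(t-t')h(t')\,dt'$ and $p\in[2,\infty)$. Then
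\begin{equation}
\|z\|_{L^pL^\infty}\ls\Om^{-\frac1p}\delta\,\|h\|_{L^2W^{3,1}},\qquad
\|\ddj z\|_{L^\infty L^2}\ls\delta\,2^{j(\frac32-2\eta)}\|h\|_{L^2L^1}.
\label{inhom}
\end{equation}
\end{enumerate}
\end{prop}

\textbf{Proof:} By \eqref{disp} and the Riesz-Thorin theorem, $\ddj e^{\pm i\Om tD_3/|D|}$ maps $L^{r'}$ to $L^r$ with norm $\ls2^{3j(1-2/r)}|\Om t|^{-2\theta}$. The $TT^*$ argument and the Hardy-Littlewood-Sobolev inequality (Bernstein's inequality if $\theta=0$) show that it maps $L^2$ to $L^{1/\theta}L^r$ with norm $\ls\Om^{-\theta}2^{3j(1/2-1/r)}$. We get \eqref{stri} from H\"older's inequality in time, with $(1+t)^\sigma e^{-c4^jt}$ in $L^q$ and $\frac1q=\frac1p-\theta$. Summing over $j$ finishes point 1.

For point 2, let $\frac1q=\frac12+\frac1p$. Since $(1+\Om t)^{-1}\leq(\Om t)^{\eta-1/q}$, estimate \eqref{disp} and Young's inequality in time give
$$
\|\ddj z\|_{L^pL^\infty}\ls\Om^{\eta-\frac1q}2^{j(3-2\eta)}\|\ddj h\|_{L^2L^1}.
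$$
This is summable because $\|\ddj h\|_{L^1}\ls\min(1,2^{-3j})\|h\|_{W^{3,1}}$. The last estimate is dual to \eqref{stri} for $S(t)^*$, with $(p,r,\sigma,\theta)=(2,\infty,0,\frac12-\eta)$. $\blacksquare$

\section{Proof of Theorem \ref{Th2}}

In this section $\rho$ stands for $\rho_0$. We write $\|\cdot\|$ for the norm of $L^2(\R^3)$ and $(f,g)=\int f\cdot\bar g\,dx$. The norm of $L^2(\R^2_{x_h})$ at a fixed height $x_3$ is denoted by $|\cdot|_h$, and $\lambda=\langle x_3\rangle^{-1}$. We use Hardy's inequality in the form $\|g\|_{H^{k+1}_{-2}}\ls\|\n g\|_{H^k}$ without further mention.

\subsection{The helicity identity}

The Fourier transform in time turns $L$ into $iM$, where $M=\tau-i\Om J$ is a Hermitian matrix. Complex conjugation changes $\tau$ into $-\tau$, so it is enough to consider $\tau\geq0$. For $z\in\mathbb C^3$ we use the unitary coordinates $(z_+,z_-,z_3)$, with $z_\pm=(z_1\pm iz_2)/\sqrt2$. In these coordinates $J=\diag(i,-i,0)$ and $M=\diag(\tau+\Om,\tau-\Om,\tau)$. Define
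$$
\mu=|\tau-\Om|,\qquad N=\diag\big(\tau+\Om,\ \mu,\ \max(\tau,\Om)\big).
$$
The matrices $J,M,N$ commute, and $|Mz\cdot\bar y|\leq|N^{\frac12}z||N^{\frac12}y|$. If $\tau\geq\Om$ then $N=M$. If $\tau<\Om$ then $N=\Om-i\tau J\leq2\Om$.

\begin{lem}\label{Lhel}
There are $c,K_0>0$, depending only on $C_0$, such that the following holds. If $0\leq\tau<\Om$, $K\geq K_0$, $\phi=e^{K\arctan x_3}$ and $w\in H^1$ is divergence-free, then
$$
\re\big(i\rho Mw,\curl(\phi w)\big)\geq cK\int\phi\lambda^2|N^{\frac12}w|^2dx .
$$
\end{lem}

\textbf{Proof:} Since $\dv w=0$, we have the pointwise identities
\begin{gather*}
\re(Jw\cdot\curl\bar w)=\re(w\cdot\pa_3\bar w-w\cdot\n\bar w_3)=\dv\big(\tfrac12|w|^2e_3-\re(\bar w_3w)\big),\\
\re(iw\cdot\curl\bar w)=\dv\frac{w\times\bar w}{2i}=\dv\big(\tfrac12(-iJw\cdot\bar w)e_3-\re(-i\bar w_3Jw)\big).
\end{gather*}
Multiplying the first by $\Om$ and the second by $\tau$, we find
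$$
\re(iMw\cdot\curl\bar w)=\dv\cT,\qquad \cT=\tfrac12|N^{\frac12}w|^2e_3-\re(\bar w_3Nw).
$$
Moreover $\curl(\phi w)=\phi\curl w+\phi'Jw$, and
$$
iMw\cdot J\bar w=|N^{\frac12}w|^2-\Om|w_3|^2=\cT_3+\tfrac12|N^{\frac12}w|^2 .
$$
An integration by parts therefore gives
$$
\re\big(i\rho Mw,\curl(\phi w)\big)=\int\Big(\tfrac12\rho\phi'|N^{\frac12}w|^2-\phi\,\n\rho\cdot\cT\Big)dx .
$$
Now $|\cT|\leq2|N^{\frac12}w|^2$, because $N\leq2\Om$ and $\Om|w_3|^2\leq|N^{\frac12}w|^2$. As $\phi'=K\lambda^2\phi$ and $|\n\rho|\ls\lambda^2$, the first term dominates when $K$ is large. $\blacksquare$
\medskip

The matrix $N$ gives no control of $w_-$ when $\tau$ approaches $\Om$. Incompressibility partly makes up for this.

\begin{lem}\label{Lhor}
Let $\tau\geq0$, $0<\vartheta<1$ and $w,g\in H^1$ with $\dv w=0$. Then
\begin{gather}
\Om^{\frac12}|\n_hw|_h\ls|N^{\frac12}\n w|_h\quad\text{for almost every }x_3,\label{hor}\\
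\|g\|_{H^0_{-2}}\leq C_\vartheta\|g\|_{L^6}^\vartheta\|\lambda\n_hg\|^{1-\vartheta}.\label{GN}
\end{gather}
\end{lem}

\textbf{Proof:} Let $\pa_\pm=(\pa_1\pm i\pa_2)/\sqrt2$. By Plancherel's theorem,
\begin{equation}
|\n_hg|_h=\sqrt2\,|\pa_+g|_h=\sqrt2\,|\pa_-g|_h .
\label{CR}
\end{equation}
We have $N\geq\Om$ on the components $w_+$ and $w_3$, and $\pa_+w_-=-\pa_-w_+-\pa_3w_3$. This proves \eqref{hor}. The H\"older and Gagliardo-Nirenberg inequalities in $\R^2$ give
$$
|\langle x_h\rangle^{-1}g|_h\leq C_\vartheta\|g\|_{L^{6/\vartheta}(\R^2)}\leq C_\vartheta\|g\|_{L^6(\R^2)}^\vartheta|\n_hg|_h^{1-\vartheta}.
$$
We multiply by $\lambda$ and apply H\"older's inequality in $x_3$. Since $\lambda\in L^3(\R)$ and $\jx^{-2}\leq\lambda\langle x_h\rangle^{-1}$, we obtain \eqref{GN}. $\blacksquare$

\subsection{Estimates at a fixed time frequency}

\begin{prop}\label{Pres}
Let $\tau\in\R$. Let $v\in H^5$ be divergence-free, $\n P\in H^3$, and
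\begin{equation}
i\rho Mv-\D v+\n P=f=f_0+f_1+f_2 .
\label{res}
\end{equation}
Set $d_s=\|\n v\|_{H^s}$ and $F=\|f_0\|_{H^3}+\delta\|f_1\|_{H^3_2}+\delta\|f_2\|_{H^6_2}$. Then, uniformly in $\tau$,
$$
d_{7/2}^2+\Om^{-1}\|Mv\|_{H^3_{-2}}^2+\Om\|v_3\|_{H^3_{-2}}^2+\delta^{-2}\|v\|_{H^2_{-2}}^2\ls d_3^2+\|f_1\|_{H^3_2}d_3+F^2 .
$$
\end{prop}

\textbf{Proof:} We take $\tau\geq0$. For $0\leq k\leq3$ let
$$
S_k^2=\|N^{\frac12}v\|_{H^0_{-2}}^2+\sum_{1\leq|\alpha|\leq k}\|\lambda N^{\frac12}\pa^\alpha v\|^2,
$$
so that $\|N^{\frac12}v\|_{H^k_{-2}}\ls S_k$. We also set
$$
Y=d_{7/2}+S_3,\qquad \cR=d_3^2+\|f_1\|_{H^3_2}d_3+F^2+FY,\qquad \cR'=\cR+\|f_1\|_{H^3_2}^2 .
$$
Note that $d_3\sqrt{\cR'}\ls\cR$ and $\Om^{-\frac12}\|f\|_{H^3}\leq\delta\|f\|_{H^3}\ls F$. The main task is to prove
\begin{equation}
Y^2\ls\cR .
\label{goal}
\end{equation}

\emph{Step 1: the forcing terms.} By \eqref{hor}, and \eqref{GN} with $\vartheta=2\eta$,
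\begin{equation}
\|v\|_{H^2_{-2}}\ls d_2^{2\eta}(\Om^{-\frac12}S_3)^{1-2\eta}\leq\delta Y .
\label{vloc}
\end{equation}
Consequently, for any fixed matrix-valued $a\in W^{2,\infty}$,
\begin{align}
|(a\,\pa^\alpha f,\pa^\beta v)|&\ls\cR &&\text{if }|\alpha|\leq3,\ 1\leq|\beta|\leq4,\label{P1}\\
|(\pa^\alpha f,\pa^\alpha v)|&\leq\tfrac14\|\n\pa^\alpha v\|^2+C\cR' &&\text{if }|\alpha|=4.\label{P2}
\end{align}
For $f_0$ and $f_1$ this is the Cauchy-Schwarz inequality, after one integration by parts in \eqref{P2}. For $f_2$ we integrate by parts until at most two derivatives remain on $v$, and use $\|f_2\|_{H^6_2}\|v\|_{H^2_{-2}}\ls FY$.

For $|\alpha|\leq4$, equation \eqref{res} gives
\begin{equation}
i(\rho M\pa^\alpha v,\pa^\alpha v)+\|\n\pa^\alpha v\|^2=(\pa^\alpha f,\pa^\alpha v)-(i[\pa^\alpha,\rho]Mv,\pa^\alpha v).
\label{Ea}
\end{equation}
If $\tau\leq\Om$, its real part yields $d_4^2\ls\|f\|_{H^3}^2+\Om d_3^2$. Thus
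\begin{equation}
\Om^{-1}\big(d_4^2+\|f\|_{H^3}^2\big)\ls\cR\qquad\text{if }\tau\leq\Om .
\label{crude}
\end{equation}

\emph{Step 2: proof that $S_0^2\ls\cR$.} We distinguish three cases.

If $\tau\geq\Om+1$, then $M=N\geq1$. The imaginary part of \eqref{Ea} with $\alpha=0$ gives $\|N^{\frac12}v\|^2\ls\|f_0\|\|N^{\frac12}v\|+\cR$, which is enough.

If $\tau\leq\Om-1$, then again $N\geq1$. We test \eqref{res} with $\curl(\phi v)$, which removes the pressure. Lemma \ref{Lhel} with $K=K_0$ gives
$$
\|\lambda N^{\frac12}v\|^2\ls|(f+\D v,\curl(\phi v))|\ls(\|f_0\|+d_1)\big(d_0+\|\lambda N^{\frac12}v\|\big)+\cR ,
$$
which is enough as well.

If $\mu\leq1$, we use the component $\pa_-P=f_-+\D v_--i(\tau-\Om)\rho v_-$ of \eqref{res}. By \eqref{CR}, $\|\n_h\n P\|\ls\|f\|_{H^1}+d_2\ls\delta^{-1}\sqrt\cR$. By \eqref{res}, the same bound holds for $\|\n_h(\rho Mv)\|$. As $\|\rho Mv\|_{L^6}\ls\Om d_0$, inequality \eqref{GN} with $\vartheta=\eta$ gives
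$$
\Om^{-\frac12}\|Mv\|_{H^0_{-2}}\ls\delta\,d_0^\eta\,(\delta^{-1}\sqrt\cR)^{1-\eta}\ls\sqrt\cR .
$$
In this case $|N^{\frac12}v|\ls\Om^{-\frac12}|Mv|+|v|$, and the claim follows.
\medskip

\emph{Step 3: the case $\tau\geq\Om$.} Here $M=N$, and \eqref{Ea} implies
$$
\|N^{\frac12}\pa^\alpha v\|^2+\|\n\pa^\alpha v\|^2\ls|(\pa^\alpha f,\pa^\alpha v)|+S_{|\alpha|-1}^2,\qquad1\leq|\alpha|\leq4 .
$$
Step 2, \eqref{P1} and induction give $S_3^2\ls\cR$. For $|\alpha|=4$ we use \eqref{P2}, in which $\frac14$ may be replaced by any small constant, and get $d_4^2\ls\cR'$. Hence $d_{7/2}^2\leq d_3d_4\ls\cR$, and \eqref{goal} holds. In Steps 4 to 6 we assume $\tau<\Om$.
\medskip

\emph{Step 4: local decay of the derivatives.} Let $1\leq k\leq3$, $|\alpha|=k$ and $w=\pa^\alpha v$. Then
$$
i\rho Mw+\n\pa^\alpha P=\pa^\alpha f+\D w-i[\pa^\alpha,\rho]Mv .
$$
We test this with $\curl(\phi w)$, where $\phi$ is as in Lemma \ref{Lhel}, and put
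$$
I_k=\sum_{|\beta|=k}\int\phi\lambda^2|N^{\frac12}\pa^\beta v|^2dx .
$$
The first term on the right contributes at most $C_K\cR$, by \eqref{P1}. The second contributes at most $C\|\D w\|_{H^{-1/2}}\|\phi w\|_{H^{3/2}}\leq C_Kd_{k+1/2}^2$.

The commutator is a linear combination of the terms $\pa^{\alpha-\beta}\rho\,M\pa^\beta v$ with $\beta<\alpha$. Their products with $\phi'Jw$ are bounded by $C_KS_{k-1}\sqrt{I_k}$. For their products with $\phi\curl w$, we write $w=\pa_l\tilde w$, where $\tilde w$ is a derivative of $v$ of order $k-1$, and integrate by parts:
$$
(\phi\,\pa^{\alpha-\beta}\rho\,M\pa^\beta v,\curl w)=-\big(\pa_l(\phi\,\pa^{\alpha-\beta}\rho\,M\pa^\beta v),\curl\tilde w\big).
$$
The field $\curl\tilde w-J\pa_3\tilde w$ involves only horizontal derivatives. So \eqref{hor} and $N\leq2\Om$ give $|N^{\frac12}\curl\tilde w|_h\ls|N^{\frac12}\n\tilde w|_h$ at almost every height. Since $\phi$ depends only on $x_3$, the terms where $|\beta|=k-1$ and $\pa_l$ falls on $v$ are bounded by $CI_k$, with $C$ \emph{independent of $K$}. The other terms are bounded by $C_KS_{k-1}\sqrt{I_k}$. Summing over $\alpha$, we get
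$$
cKI_k\leq CI_k+C_K\big(S_{k-1}\sqrt{I_k}+d_{k+1/2}^2+\cR\big).
$$
We fix $K$ large. By Step 2 and induction on $k$,
\begin{equation}
S_2^2\ls\cR,\qquad S_3^2\ls d_{7/2}^2+\cR .
\label{Mor}
\end{equation}

\emph{Step 5: energy estimates in the good directions.} Let $c_0\in(0,\frac12]$ be the constant, depending only on $C_0$, that is chosen in Step 6. Assume that $l\in\{1,2\}$, or that $l=3$ and $\mu\geq c_0\Om$. Put $w=\pa_l^3v$ and $\pi=\pa_l^3P$. By \eqref{hor} in the first case, and because $N\geq c_0\Om$ in the second,
\begin{equation}
\|\lambda w\|\ls\Om^{-\frac12}S_3 .
\label{good}
\end{equation}
Let $\ell=\pa_l\rho/\rho$. Using the equation for $w$ to express $i\rho Mw$, we find
$$
i[\pa_l^4,\rho]Mv=4\ell\,(\pa_l^3f+\D w-\n\pi)+\sum_{k\leq2}b_kM\pa_l^kv ,
$$
with scalar coefficients satisfying $|b_k|+|\n b_k|\ls\jx^{-4}$. We insert this into the real part of \eqref{Ea} with $\pa^\alpha=\pa_l^4$.

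The terms containing $f$ are covered by \eqref{P1} and \eqref{P2}. After one integration by parts,
$$
|(b_kM\pa_l^kv,\pa_lw)|\ls S_3^2,\qquad|(\ell\D w,\pa_lw)|\ls d_3\|\n\pa_lw\|+d_3^2 .
$$
For the pressure, two integrations by parts and $\dv w=0$ give
$$
(\ell\n\pi,\pa_lw)=(\pa_l\pi\,\n\ell-\pa_l\ell\,\n\pi,\ w).
$$
By \eqref{res} and \eqref{crude}, $\|\n\pi\|_{H^0_{-2}}\ls\Om^{\frac12}(S_3+\sqrt\cR)$. In view of \eqref{good}, the pressure term is $O(S_3^2+\cR)$. Therefore $\|\n\pa_l^4v\|^2\ls S_3^2+\cR'$, and
\begin{equation}
\big\||D_l|^{\frac72}\n v\big\|^2\leq d_3\|\n\pa_l^4v\|\ls S_3\sqrt\cR+\cR .
\label{goodd}
\end{equation}

\emph{Step 6: vertical derivatives when $0<\Om-\tau\leq c_0\Om$.} Let $\chi$ be a smooth real function, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $\varsigma=\pm1$ we set
$$
\Pi=\chi(\varsigma D_3),\qquad w=\Pi\pa_3^3v,\qquad\pi=\Pi\pa_3^3P,\qquad\phi=e^{\varsigma K\arctan x_3},
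$$
and $I=\int\phi\lambda^2|N^{\frac12}w|^2dx$. Then
\begin{equation}
i\rho Mw+\n\pi=H:=\D w+\Pi\pa_3^3f-iMq,
\label{eqw}
\end{equation}
where $q=\pa_3^3[\Pi,\rho]v+[\pa_3^3,\rho]\Pi v$. By Lemma \ref{Lcom} of the appendix and \eqref{Mor},
\begin{equation}
\|N^{\frac12}q\|_{H^0_2}+\|N^{\frac12}(\pa_3q-3\,\pa_3\rho\,w)\|_{H^0_2}\ls S_2\ls\sqrt\cR .
\label{q}
\end{equation}
Together with \eqref{crude}, this shows that $\Om^{-1}\|H\|^2\ls\cR$.

We test \eqref{eqw} with $\varsigma D_3(\phi w)$ and take real parts. Let
$$
Q=Mw\cdot\bar w=(\Om+\tau)|w_+|^2-\mu|w_-|^2+\tau|w_3|^2 .
$$
Using $D_3\pi=-\rho\tau w_3-iH_3$, we compute
\begin{align*}
\re(i\rho Mw,D_3(\phi w))&=-\re(\rho Mw,\pa_3(\phi w))=\tfrac12\int(\phi\,\pa_3\rho-\rho\phi')Q\,dx,\\
(\n\pi,D_3(\phi w))&=-(D_3\pi,\phi'w_3)=\int\rho\phi'\tau|w_3|^2dx+(iH_3,\phi'w_3).
\end{align*}
Since $\varsigma\phi'=K\lambda^2\phi$, the left-hand side of \eqref{eqw} contributes at least
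\begin{equation}
\frac K2\int\rho\phi\lambda^2\Big(\tau|w_3|^2+\mu|w_-|^2-(\Om+\tau)|w_+|^2\Big)dx-CI-C_K\sqrt{\cR I},
\label{left}
\end{equation}
with $C$ independent of $K$. To handle the negative term in the integral, note that
$$
\pa_+\pi=H_+-i\rho(\Om+\tau)w_+,\qquad\pa_-\pi=H_-+i\rho\mu w_- .
$$
By \eqref{CR} it follows that, at almost every height,
$$
(\Om+\tau)|w_+|_h^2\leq Cc_0\,\mu|w_-|_h^2+C\Om^{-1}|H|_h^2 ,
$$
where $C$ depends only on $C_0$. We now fix $c_0$ small. As $\tau\geq\Om/2$, the quantity \eqref{left} is then at least $(cK-C)I-C_K\cR$.

We turn to the right-hand side of \eqref{eqw}. We have $\varsigma D_3w=|D_3|w$, so
\begin{align*}
\re(\D w,\varsigma D_3(\phi w))&=-\re(|D_3|\n w,\phi\n w)-\re(\pa_3w,\varsigma D_3(\phi'w))\\
&\leq-(\inf\phi)\big\||D_3|^{\frac12}\n w\big\|^2+C_Kd_3^2 .
\end{align*}
Here we used that $|D_3|-\langle D_3\rangle$ and $\langle D_3\rangle^{\frac12}[\langle D_3\rangle^{\frac12},\phi]$ are bounded on $L^2$. Next, by \eqref{q},
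$$
|(iMq,D_3(\phi w))|=|(M\pa_3q,\phi w)|\leq CI+C_K\sqrt{\cR I},
$$
again with $C$ independent of $K$. Finally $|(\Pi\pa_3^3f,D_3(\phi w))|\leq C_K\cR$. This is proved like \eqref{P1}, since $\Pi$ is bounded on $L^2$ and on $H^0_{\pm2}$.

For $K$ large the terms in $I$ are absorbed, and $\||D_3|^{\frac12}\n w\|^2\ls\cR$. We add the estimates for the two signs. The frequencies $|\xi_3|\leq2$ are controlled by $d_0$, so
\begin{equation}
\big\||D_3|^{\frac72}\n v\big\|^2\ls\cR .
\label{badd}
\end{equation}

\emph{Step 7: conclusion.} For $\tau<\Om$, estimates \eqref{goodd} and \eqref{badd} give $d_{7/2}^2\ls S_3\sqrt\cR+\cR$. With \eqref{Mor}, this proves \eqref{goal}. Absorbing $FY$, we have for all $\tau\geq0$
$$
Y^2\ls d_3^2+\|f_1\|_{H^3_2}d_3+F^2 .
$$
It remains to bound the left-hand side of the proposition by $C(Y^2+F^2)$. We have \eqref{vloc} and $\Om^{\frac12}|v_3|\leq|N^{\frac12}v|$. If $\tau\leq2\Om$, then $|Mv|\ls\Om^{\frac12}|N^{\frac12}v|$. If $\tau\geq2\Om$, then $\frac\tau2\leq M\leq\frac{3\tau}2$, and the imaginary part of \eqref{Ea} gives $\tau\|v\|_{H^3}\ls\|f\|_{H^3}$ by induction on $|\alpha|$. In that case $\Om^{-\frac12}\|Mv\|_{H^3}\ls F$. $\blacksquare$

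\subsection{End of the proof}

Let $v$ solve \eqref{LS}. For $\sigma\in\{0,\gamma\}$ we define
\begin{align*}
\cE_\sigma&=\|v\|_{L^\infty_\sigma L^2}+\|\n v\|_{L^2_\sigma L^2},\\
\cX_\sigma&=\|\n v\|_{L^2_\sigma H^{7/2}}+\Om^{-\frac12}\|Lv\|_{L^2_\sigma H^3_{-2}}+\Om^{\frac12}\|v_3\|_{L^2_\sigma H^3_{-2}}+\delta^{-1}\|v\|_{L^2_\sigma H^2_{-2}}.
\end{align*}
The energy identity reads
\begin{equation}
\tfrac12\tfrac d{dt}\|\sqrt\rho\,v\|^2+\|\n v\|^2=-(G,\n v)+(f_1+f_2,v).
\label{enlin}
\end{equation}
It shows that $\cE_0<\infty$. By Lemma \ref{Llin}, the norm of $v$ in $E_T$ then grows at most polynomially in $T$.
\medskip

\emph{Step 1: Plancherel's theorem.} We claim that if $\cE_\sigma<\infty$, then
\begin{equation}
\cX_\sigma\ls\cE_\sigma+a_1^{7/8}\cE_\sigma^{1/8}+a_0+\delta(a_1+a_2).
\label{XE}
\end{equation}
Let $\omega=(1+t)^\sigma e^{-t/n}$ with $n\geq1$, and let $V=\omega v$, extended by zero for $t<0$. Since $v(0)=0$, we have $V\in L^2(\R;H^5)\cap H^1(\R;H^3)$. For almost every $\tau$, its Fourier transform in time solves \eqref{res}. The three forces are the transforms of
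$$
\omega\dv G+\omega'\rho v,\qquad\omega f_1,\qquad\omega f_2 .
$$
Put $\cD=\|\n V\|_{L^2H^3}$. As $|\omega'|\leq2\min(\omega,(1+t)^{\sigma-1})$, we have $\|\omega'v\|_{L^2H^3}\ls\cE_\sigma+\cD$.

Let $\cX$ be the finite quantity obtained from $\cX_\sigma$ by using the weight $\omega$ in place of $(1+t)^\sigma$. We integrate Proposition \ref{Pres} in $\tau$. Since $LV=\omega Lv+\omega'v$, we get
$$
\cX^2\ls\cD^2+a_1\cD+\cE_\sigma^2+a_0^2+\delta^2(a_1+a_2)^2 .
$$
By interpolation $\cD\leq\cE_\sigma^{1/7}\cX^{6/7}$. Young's inequality then bounds $\cX$ by the right-hand side of \eqref{XE}, and we let $n\to\infty$.
\medskip

\emph{Step 2: estimates without weight.} We now know that $\cX_0<\infty$. By \eqref{enlin},
\begin{equation}
\cE_0^2\ls a_0^2+\delta(a_1+a_2)\cX_0 .
\label{E0}
\end{equation}
By linearity we may assume from now on that one of $a_0,a_1,a_2$ equals $1$ and that the other two vanish. Then \eqref{XE} and \eqref{E0} give respectively
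\begin{equation}
\cX_0\ls1,\qquad\cX_0\ls\delta^{1/15},\qquad\cX_0\ls\delta .
\label{X0}
\end{equation}
In the second case, for instance, $\cX_0\ls(\delta\cX_0)^{1/2}+(\delta\cX_0)^{1/16}+\delta$.
\medskip

\emph{Step 3: dispersion.} We regard $v$ as a forced wave in a fluid of constant density:
$$
v(t)=\int_0^tS(t-t')(\dv G+h)(t')\,dt',\qquad h=f_1+f_2-(\rho-1)Lv .
$$
By \eqref{H}, $\|h\|_{L^2W^{3,1}}\ls\|h\|_{L^2H^3_2}\ls a_1+a_2+\Om^{\frac12}\cX_0$. Also $\|\dv G\|_{L^1H^3}\ls a_0$, because $\gamma>\frac12$. Set
$$
\Lambda=\Om^\eta(a_0+\cX_0)+\delta(a_1+a_2).
$$
We apply \eqref{inhom} to $h$, and point 1 of Proposition \ref{PStri} with $\theta=\frac1p-\eta$ to $\dv G$. This yields
\begin{equation}
\Om^{\frac1p}\|v\|_{L^pL^\infty}\ls\Lambda\qquad\text{for }p\in\{2,18\}.
\label{Linf}
\end{equation}
In the same way, \eqref{inhom} and Bernstein's inequality from $L^{12/7}$ to $L^2$ give
\begin{equation}
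\|\ddj v\|_{L^\infty L^2}\ls\big(2^{\frac54j}+2^{(\frac32-2\eta)j}\big)\Lambda .
\label{low}
\end{equation}

\emph{Step 4: time decay.} We split the frequencies at $|\xi|=K(1+t)^{-1/2}$. By \eqref{low},
\begin{equation}
\|v(t)\|^2\leq K^{-2}(1+t)\|\n v(t)\|^2+C_K(1+t)^{-\frac54}\Lambda^2 .
\label{split}
\end{equation}
We multiply \eqref{enlin} by $(1+t)^{2\gamma}$ and integrate. The derivative of the weight produces the term $\gamma(1+t)^{2\gamma-1}\|\sqrt\rho\,v\|^2$, which we bound by \eqref{split} with $K$ large. Since $2\gamma<\frac54$, we obtain first $\cE_\gamma<\infty$, by Hardy's inequality, and then
\begin{equation}
\cE_\gamma^2+\|v\|_{L^2L^2}^2\ls\Lambda^2+\delta(a_1+a_2)\cX_\gamma .
\label{Eg}
\end{equation}
The bound for $\|v\|_{L^2L^2}$ comes from \eqref{split} and $2\gamma\geq1$.

In the three cases of \eqref{X0}, $\Lambda$ is at most a constant times $\Om^\eta$, $\Om^\eta\delta^{1/15}$ and $\Om^\eta\delta$. By \eqref{XE}, $\cX_\gamma$ is finite. Combining \eqref{XE}, \eqref{Eg} and \eqref{Linf}, we get respectively
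$$
\|v\|_\X\ls\Om^\eta,\qquad\|v\|_\X\ls\delta^{1/15}+\Lambda+\Lambda^{1/8}\ls\Om^\eta\delta^{1/120},\qquad\|v\|_\X\ls\Om^\eta\delta .
$$
This proves Theorem \ref{Th2}. $\blacksquare$

\begin{rem}
Littman's theorem is what makes \eqref{Linf} useful. Suppose that only the rate $(\Om t)^{-1/2}$ were available in \eqref{disp}. The proof of the first estimate in \eqref{inhom} would then give the factor $\Om^{-1/2}$, which merely compensates for the size $\Om^{1/2}\cX_0$ of $h$.
\end{rem}

\section{Proof of Theorem \ref{Th1}}

We fix $\eta>0$ such that $3\eta\leq\varepsilon$ and $\kappa+14\eta<\frac1{240}$. Let $(\rho,u)$ be given by Proposition \ref{Ploc}. Then $v=u-W$ solves \eqref{LS} with
$$
G=-u\otimes u,\qquad f_1=(\rho_0-\rho)Lu+(\rho-1)\dv G,\qquad f_2=(1-\rho_0)LW .
$$
Let $T<T^*$. Time norms are now taken over $[0,T]$. Theorem \ref{Th2} applies on this interval, after extension of the forces by zero. We put
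$$
Z=Z(T)=\Om^\eta A+\|v\|_\X
$$
and assume for the moment that $Z\leq\Om^{1/30}$.
\medskip

\emph{Step 1: the oscillations.} Proposition \ref{PStri} with $m=8$ bounds each of the following norms by $C\Om^{-\theta}A$:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
\text{norm}&\theta&s+d\\ \hline
\|W\|_{L^2_\gamma W^{6,\infty}}&1/2-\eta&3/2-2\eta\\
\|\D W\|_{L^2_\gamma W^{6,3}}&0&3/2\\
\|W\|_{L^4_{\gamma/2}W^{4,4}}&1/4&3/4\\
\|W\|_{L^{18}W^{4,\infty}}&1/18&3/2\\
\|W\|_{L^2L^{24/7}}&5/24&1/24\\
\|W\|_{L^1W^{3,12}}&5/12&1/12
\end{array}
$$
These bounds are obtained block by block, so they also hold for $(1-\bP)JW$. Since $LW=\D W+\Om(1-\bP)JW$ and $\jx^{-2}\in L^2\cap L^6$, we get
\begin{equation}
a_2\ls\|LW\|_{L^2_\gamma H^6_{-2}}\ls\Om^{\frac12+\eta}A .
\label{a2}
\end{equation}
Adding the contribution of $v$,
\begin{equation}
\Om^{-\frac12}\|Lu\|_{L^2_\gamma H^3_{-2}}+\Om^{\frac12}\|u_3\|_{L^2_\gamma H^3_{-2}}+\Om^{\frac12}\|u\|_{L^2L^\infty}\ls Z .
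\label{uloc}
\end{equation}

\emph{Step 2: the convection term.} By the table, $\|W\otimes W\|_{L^2_\gamma H^4}\ls\Om^{-1/2}A^2$. The rest of $G$ is bounded in $H^4$ by a constant times
$$
\big(\|W\|_{W^{4,\infty}}+\|v\|_{L^\infty}\big)\big(\|v\|_{L^2}+\|v\|_{L^2}^{1/9}\|\n v\|_{H^{7/2}}^{8/9}\big).
$$
The first factor is $O(\Om^{-1/18}Z)$ in $L^2\cap L^{18}$. The second, multiplied by $(1+t)^\gamma$, is $O(Z)$ in $L^\infty+L^{9/4}$, and $\frac1{18}+\frac49=\frac12$. Moreover $\|G\|_{L^1L^{12/7}}\ls\|u\|^2_{L^2L^{24/7}}$, and
$$
\|v\|_{L^2L^{24/7}}\leq\|v\|_{L^2L^2}^{7/12}\|v\|_{L^2L^\infty}^{5/12}\leq\Om^{-5/24}Z .
$$
We conclude that
\begin{equation}
a_0\ls\Om^{-\frac1{18}}Z^2 .
\label{a0}
\end{equation}

\emph{Step 3: the transport field.} By the H\"older and Bernstein inequalities,
$$
\|\ddj v\|_{L^{12}}\ls\|v\|_{L^\infty}^{1/15}\|\ddj v\|_{L^{56/5}}^{14/15}\ls2^{\frac{23}{20}j}\|v\|_{L^\infty}^{1/15}\|\ddj v\|_{L^2}^{14/15}.
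$$
Since $\frac{14}{15}<\frac{23}{20}$ and $3+\frac{23}{20}<\frac92\cdot\frac{14}{15}$, summation over $j$ gives
$$
\|v\|_{W^{3,12}}\ls\|v\|_{L^\infty}^{1/15}\|\n v\|_{H^{7/2}}^{14/15}.
$$
As $\frac{14}{15}\gamma>\frac12$, H\"older's inequality in time and the last line of the table yield
\begin{equation}
\|u\|_{L^1W^{3,12}}\ls\Om^{-\frac1{30}}Z\leq1 .
\label{lip}
\end{equation}

\emph{Step 4: the density.} Estimate \eqref{uloc} does not make the horizontal velocity $O(\Om^{-1/2}Z)$ in $H^3_{-2}$. However, the missing part is a time derivative. From $J^2u=u_3e_3-u$ we get
$$
u=\tilde u+\Om^{-1}\pa_tJu,\qquad\tilde u=u_3e_3-\Om^{-1}JLu .
$$
We introduce $b=\Om^{-1}Ju\cdot\n\rho_0$ and $\zeta=\jx^4(\rho-\rho_0+b)$. Then
$$
\pa_t\zeta+u\cdot\n\zeta-4\,\frac{u\cdot x}{\jx^2}\,\zeta=\jx^4\big(u\cdot\n b-\tilde u\cdot\n\rho_0\big).
$$
Functions in $W^{3,12}$ are multipliers of $H^3$, and $\|[\pa^\alpha,u\cdot\n]\zeta\|_{L^2}\ls\|u\|_{W^{3,12}}\|\zeta\|_{H^3}$ for $|\alpha|\leq3$. By \eqref{lip}, the usual $H^3$ estimate for transport equations gives
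$$
\|\rho-\rho_0\|_{L^\infty H^3_4}\ls\|\tilde u\cdot\n\rho_0\|_{L^1H^3_4}+\|u\cdot\n b\|_{L^1H^3_4}+\|b\|_{L^\infty H^3_4}.
$$
By \eqref{H}, \eqref{uloc} and $\gamma>\frac12$, the first term is $\ls\|\tilde u\|_{L^2_\gamma H^3_{-2}}\ls\Om^{-1/2}Z$. The second is
$$
\ls\Om^{-1}\big(\|W\|_{L^2W^{4,\infty}}+\|\n v\|_{L^2H^3}\big)^2\ls\Om^{-1}Z^2 .
$$
Since $J$ is skew-symmetric, $\frac12\frac d{dt}\|u\|_{H^3_{-2}}^2=(Lu,u)_{H^3_{-2}}$. Hence $\|u\|_{L^\infty H^3_{-2}}^2\ls\Om^{1/2}Z^2$, and the third term is $\ls\Om^{-3/4}Z$. Altogether,
\begin{equation}
\|\rho-\rho_0\|_{L^\infty H^3_4}\ls\Om^{-\frac12}Z .
\label{rho}
\end{equation}
As $H^3$ is an algebra, \eqref{uloc}, \eqref{a0} and \eqref{rho} imply
\begin{equation}
a_1\ls\|\rho-\rho_0\|_{L^\infty H^3_4}\|Lu\|_{L^2_\gamma H^3_{-2}}+\|\rho-1\|_{L^\infty H^3_2}\,a_0\ls Z^2 .
\label{a1}
\end{equation}

\emph{Step 5: the bootstrap.} We insert \eqref{a2}, \eqref{a0} and \eqref{a1} into Theorem \ref{Th2}. There is $C_1=C_1(C_0,\eta)\geq1$ such that, as long as $Z\leq\Om^{1/30}$,
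$$
Z\leq C_1\Om^{3\eta}A+C_1\Om^{2\eta-\frac1{240}}Z^2 .
$$
We may assume $A>0$. Choose $\Om_0$ so that $4C_1^2C_0\Om^{\kappa+5\eta-1/240}<1$ for $\Om\geq\Om_0$. Then $2C_1\Om^{3\eta}A<\Om^{1/30}$, and the last inequality forbids the value $Z=2C_1\Om^{3\eta}A$. The function $Z$ is continuous and $Z(0)=\Om^\eta A$. Therefore
\begin{equation}
Z(T)\leq2C_1\Om^{3\eta}A\qquad\text{for all }T<T^*.
\label{Z}
\end{equation}
Suppose that $T^*<\infty$. The right-hand side of \eqref{LS} belongs to $L^2(0,T^*;H^3)$, so $v$ and $u$ remain bounded in $H^4$ by Lemma \ref{Llin}. The transport equation then bounds $\rho-1$ in $H^4$. This contradicts Proposition \ref{Ploc}, so $T^*=\infty$. Points 1 and 2 follow from \eqref{Z}, \eqref{uloc}, \eqref{rho} and $\|\n W\|_{L^2H^{7/2}}\ls A$.
\medskip

\emph{Step 6: asymptotics in the energy space.} The difference $y=u-U$ solves \eqref{LS} with the same $G$ and $f_1$, and with $f_2=0$. By Theorem \ref{Th2},
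$$
\|y\|_{L^2L^\infty}\ls\Om^{-\frac12+2\eta-\frac1{240}}Z^2 .
$$
Using \eqref{enlin}, \eqref{energy}, \eqref{uloc} and \eqref{a1}, we obtain
\begin{align*}
\|y\|_{L^\infty L^2}^2+\|\n y\|_{L^2L^2}^2&\ls\|u\|_{L^\infty L^2}^2\|u\|_{L^2L^\infty}^2+\|f_1\|_{L^2L^1}\|y\|_{L^2L^\infty}\\
&\ls\Om^{-\frac12+2\eta-\frac1{240}}Z^4\ls\Om^{-\frac12}A^4 ,
\end{align*}
by \eqref{Z} and $14\eta<\frac1{240}$. This is point 3. $\blacksquare$

\section{Appendix}

\subsection{A commutator lemma}

\begin{lem}\label{Lcom}
Assume \eqref{H}, and let $\Pi=\chi(\pm D_3)$ be as in the proof of Proposition \ref{Pres}. Then $\Pi$ is bounded on $H^0_2$ and on $H^0_{-2}$. For $m\leq4$, the operator $\pa_3^m[\Pi,\rho_0]$ is bounded from $H^0_{-2}$ to $H^0_2$.
\end{lem}

\textbf{Proof:} Since $\chi'\in C_c^\infty$, the commutator $[x_3,\Pi]$ is the convolution in $x_3$ with a Schwartz function $k$. In particular $[x_3,\Pi]$ and $[x_3,[x_3,\Pi]]$ are bounded on $L^2$. As $\Pi$ commutes with functions of $x_h$, it is bounded on $H^0_2$, and on $H^0_{-2}$ by duality. For fixed $x_h$, the kernel of $[\Pi,\rho_0]$ is
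$$
-k(x_3-y_3)\int_0^1\pa_3\rho_0\big(x_h,x_3+s(y_3-x_3)\big)\,ds .
$$
By \eqref{H} and Peetre's inequality, its $x_3$-derivatives of order at most $4$ are bounded by $C\jx^{-2}\langle(x_h,y_3)\rangle^{-2}\langle x_3-y_3\rangle^{-2}$. Schur's test concludes the proof. $\blacksquare$

\subsection{The local theory for fixed $\Om$}\label{local}

The arguments here are the classical ones (see \cite{LS,Da} for $\Om=0$). Constants may depend on $\Om$.

\begin{lem}\label{Llin}
Let $\rho-1\in C([0,T];H^4)$ with $\inf\rho>0$, let $g\in L^2(0,T;H^3)$, and let $v_0\in H^4$ be divergence-free. The system
$$
\rho Lv-\D v+\n P=g,\qquad\dv v=0,\qquad v(0)=v_0
$$
has a unique solution $v\in E_T$. It satisfies
\begin{gather*}
\tfrac d{dt}\|v\|_{H^4}^2+c\|v\|_{H^5}^2\leq C\big(\|v\|_{L^2}^2+\|g\|_{H^3}^2\big),\\
\|(\pa_tv,\n P)\|_{H^3}\leq C\big(\|v\|_{H^5}+\|g\|_{H^3}\big),
\end{gather*}
with constants depending only on $\Om$, $\inf\rho$ and $\sup_t\|\rho-1\|_{H^4}$.
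\end{lem}

\textbf{Proof:} Let $a=1/\rho$. For any $v\in H^4$, define $\n P$ by
$$
\dv(a\n P)=\dv(ag-\Om Jv)+\n a\cdot\D v .
$$
The last term belongs to $L^{6/5}\cap H^2$. The Lax-Milgram theorem and elliptic regularity give $\|\n P\|_{H^3}\leq C(\|g\|_{H^3}+\|v\|_{H^4})$. Thus
$$
\pa_tv-a\D v=ag-\Om Jv-a\n P
$$
is a uniformly parabolic system with a linear perturbation of order one. The $L^2$ theory of such systems provides $v$. The estimates follow from the $H^4$ energy inequality and interpolation. Finally $(\pa_t-a\D)\dv v=0$, so $\dv v=0$. $\blacksquare$
\medskip

Proposition \ref{Ploc} follows by iteration. One transports $\rho^{n+1}$ by $u^n$, and defines $u^{n+1}$ by Lemma \ref{Llin} with density $\rho^{n+1}$ and $g=-\rho^{n+1}u^n\cdot\n u^n$. Since $\|g\|_{L^2H^3}\leq C\sqrt T\|u^n\|^2_{L^\infty H^4}$, the iterates are bounded on a time interval which depends only on $\Om$, $\inf\rho_0$ and $\|(\rho_0-1,u_0)\|_{H^4}$. Their differences are estimated in $L^2\times L^2$, using that $\pa_tu^n$ is bounded in $L^2L^\infty$. This gives convergence and uniqueness. The lower bound on the time of existence gives the continuation criterion.

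\end{document}
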